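\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\mc}{\mathcal M_c}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
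\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{remark}[lem]{Remark}

\title[MHD internal waves under arbitrary perturbations]{The stability criterion of viscous non-resistive MHD internal waves under arbitrary small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two viscous, perfectly conducting, incompressible fluids fill a 3D slab, the heavier one on top, in a uniform magnetic field $\bar B$. Y.~J.~Wang proved that the rest state is stable if $|\bar B_3|>\mc$ and unstable if $|\bar B_3|<\mc$, for an explicit number $\mc$. His stability theorem requires the initial field and interface to be a volume-preserving deformation of the rest state that fixes the walls. We remove this hypothesis and decide the stability for every $\bar B$. If $|\bar B_3|>\mc$, every small $H^s$ perturbation, $s>3$, gives a global solution that stays small and converges, at a sharp algebraic rate, to an equilibrium determined by its conserved quantities. If $|\bar B_3|=\mc$, the rest state is nonlinearly unstable, even to perturbations that are small in $C^\infty$. Thus it is stable if and only if $|\bar B_3|>\mc$.
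\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
Two immiscible fluids occupy the slab $\Omega=\R^2\times(-m,\ell)$. An interface $\Sigma(t)$, carried by the flow, separates the upper fluid in $\Omega_+(t)$ from the lower fluid in $\Omega_-(t)$. The densities $\rho=\rho_\pm$ and viscosities $\mu=\mu_\pm$ are positive constants. There is no resistivity and no surface tension. The velocity, pressure and magnetic field solve
\begin{equation}\label{euler}
\begin{cases}
\rho(\p_t\tilde u+\tilde u\cdot\nabla\tilde u)+\dv\mathbb T=-g\rho e_3&\text{in }\Omega_\pm(t),\\
\p_t\tilde B+\tilde u\cdot\nabla\tilde B=\tilde B\cdot\nabla\tilde u,\quad \dv\tilde u=\dv\tilde B=0&\text{in }\Omega_\pm(t),\\
\jump{\tilde u}=0,\quad\jump{\tilde B}\cdot\tilde n=0,\quad\jump{\mathbb T}\tilde n=0&\text{on }\Sigma(t),\\
\tilde u=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
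Here $\mathbb T=-\mu\mathbb D\tilde u+(\tilde p+|\tilde B|^2/2)I-\tilde B\otimes\tilde B$, $\mathbb Du=\nabla u+\nabla u^T$, $\tilde n$ is the normal to $\Sigma(t)$, and $\jump f=f_+-f_-$. We assume that $\kappa:=g\jump\rho>0$. The \emph{rest state} has zero velocity, a flat interface and a constant field $\bar B$. The critical number is
\[
\mc=\sqrt{\kappa\big/\big(\tfrac1\ell+\tfrac1m\big)}.
\]

\subsection{Lagrangian formulation}
Let $\Omega_+=\R^2\times(0,\ell)$, $\Omega_-=\R^2\times(-m,0)$ and $\Sigma=\{x_3=0\}$. Let $X=x+\eta(t,x)$ follow the particles and map $\Omega_\pm$ onto $\Omega_\pm(t)$. We choose the labels so that $\eta=0$ on $\p\Omega$. Unless stated otherwise, derivatives are taken in $\Omega_+$ and $\Omega_-$ separately. Put
\[
F=I+\nabla\eta,\qquad J=\det F,\qquad a=\cof F=JF^{-T},\qquad N=ae_3=\p_1X\times\p_2X,
\]
and $(u,B,p)=(\tilde u,\tilde B,\tilde p+|\tilde B|^2/2+g\rho y_3)\circ X$, where $y_3$ is the Eulerian height. The vector $N$ is continuous across $\Sigma$. By the Piola identity, $\dv(a^T\psi)=a:\nabla\psi$ in distributions on $\Omega$ for $\psi\in H^1_0(\Omega)$. The viscous stress becomes $\cC\nabla u:=\mu(\nabla uF^{-1}+F^{-T}\nabla u^T)a$, and we set
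\[
\cV(v,\psi)=\int_\Omega\cC\nabla v:\nabla\psi .
\]
This form is symmetric. By Korn's inequality, $\cV(\psi,\psi)\simeq\nm{\nabla\psi}_{L^2}^2$ on $H^1_0(\Omega)$ when $\nabla\eta$ is small.

\subsection{Conserved quantities and steady states}
The functions $J$ and $b:=a^TB$ do not depend on time, and $\dv b=0$ in distributions on $\Omega$. With $D:=b\cdot\nabla$, the system \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
\p_t\eta=u,\quad B=J^{-1}(b+D\eta),\quad a:\nabla u=0&\text{in }\Omega_\pm,\\
\rho J\p_tu-\dv(\cC\nabla u)+a\nabla p=DB&\text{in }\Omega_\pm,\\
\jump u=0,\quad \pi N=\jump{\cC\nabla u}e_3+b_3\jump B,\quad\text{where }\pi:=\jump p-\kappa\eta_3,&\text{on }\Sigma,\\
u=0&\text{on }\p\Omega .
\end{cases}
\end{equation}
Since $B\cdot N=b_3$ is continuous across $\Sigma$, the jump condition gives
\begin{equation}\label{jumps}
\pi=|N|^{-2}\,\jump{\cC\nabla u}e_3\cdot N,\qquad b_3\jump B=\pi N-\jump{\cC\nabla u}e_3 .
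\end{equation}
For $\psi\in H^1_0(\Omega)$ we have the weak formulation
\begin{equation}\label{weak}
\int_\Omega\big(\rho Ju_t\cdot\psi+(B-\bar B)\cdot D\psi+a\nabla p\cdot\psi\big)+\cV(u,\psi)+\int_\Sigma\pi N\cdot\psi=0,
\end{equation}
and the choice $\psi=u$ gives the energy identity
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac12\int_\Omega J\big(\rho|u|^2+|B-\bar B|^2\big)-\frac\kappa2\int_\Sigma\eta_3^2N_3\Big)+\cV(u,u)=0 .
\end{equation}
An \emph{equilibrium with invariants $(J,b)$} is a pair $(\eta,p)$ with $\eta\in H^1_0(\Omega)$ and $\det F=J$ that solves \eqref{lag} with $u=0$.

We call a perturbation \emph{frozen to $\bar B$} if the labels can be chosen so that
\begin{equation}\label{frozen}
J=1,\qquad b=\bar B .
\end{equation}
This is a restriction of infinite codimension. It fixes the magnetic flux through the walls, the two end points of every field line, and the amount of each fluid in every flux tube. For instance, when $\bar B_3\ne0$, it excludes any displacement of the interface that leaves the field uniform.

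\subsection{Previous works}
The linear theory of the magnetic Rayleigh--Taylor problem is classical \cite{Ch}, and the critical number for \eqref{euler} was found in \cite{W12}. The work closest to ours is that of Wang \cite{W}. Let $k\ge4$ be an integer, and consider data $(\eta_0,u_0)\in H^{4k+1}\times H^{4k}$ that satisfy \eqref{frozen} and $2k$ compatibility conditions. For $|\bar B_3|>\mc$, \cite[Theorem 2.1]{W} shows that small data give global solutions that return to the rest state. For $|\bar B_3|<\mc$, \cite[Theorem 2.2]{W} gives a constant $\theta>0$ and solutions whose data tend to zero in this space and for which $\nm{\eta_3}_{L^2(\Sigma)}$ reaches $\theta$. The case $|\bar B_3|=\mc$ is left open there.

For a single fluid see Tan and Wang \cite{TW}, and for lower regularity see Ren and Xiang \cite{RX}. Magnetic inhibition in related models is studied in \cite{JJ,JJZ}. To our knowledge, the published nonlinear stability results for \eqref{euler} all assume \eqref{frozen}. Without it the solution cannot in general return to the rest state. It is not even clear that an equilibrium with the given invariants exists, a difficulty that goes back to Parker \cite{Pa}.

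\section{Main results}

Let $\nabla_*=(\p_1,\p_2)$ and $\Lambda=(1-\Delta_*)^{1/2}$. We write $|f|_\sigma$ for the norm of $H^\sigma(\Sigma)$, and
\[
\nm f_\sigma=\nm{\Lambda^\sigma f}_{L^2(\Omega)},\qquad
\nm f_{\cH^\sigma}=\nm f_\sigma+\nm{\p_3f}_{\sigma-1},\qquad
\nm f_{\cL^\sigma}=\operatorname*{ess\,sup}_{x_3}\nm{f(\cdot,x_3)}_{H^\sigma(\R^2)} .
\]
The space with norm $\nm\cdot_\sigma$ is denoted by $H^\sigma_*$. Throughout, $s>3$ is a real number and $r=s-1$.

Initial data $(\eta_0,u_0,B_0)$ are \emph{admissible} if $\eta_0,u_0\in H^1_0(\Omega)$ and $\dv(a_0^Tu_0)=\dv(a_0^TB_0)=0$ in distributions on $\Omega$. These are just the constraints contained in \eqref{euler}. We measure the data and the solution by
\begin{gather*}
\varepsilon=\nm{\nabla\eta_0}_{\cH^s}+\nm{u_0}_{\cH^s}+\nm{B_0-\bar B}_{\cH^s},\\
\mathcal N_s(t)=\nm{\eta(t)}_{\cL^s}+\nm{u(t)}_{\cH^s}+\nm{B(t)-\bar B}_{\cH^s}.
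\end{gather*}
A \emph{solution} has $\nabla u\in L^2_t\cH^s$, $u_t,\nabla p\in L^2_tH^r_*$ and $\jump p\in L^2_tH^{s-1/2}$ on bounded time intervals. The pressure is determined up to a function of time.

\begin{thm}\label{stab}
Let $s>3$ and $|\bar B_3|>\mc$. There are $\varepsilon_0,C>0$ such that the following hold for all admissible data with $\varepsilon\le\varepsilon_0$.
\begin{enumerate}
\item The problem \eqref{lag} has a unique global solution, and $\mathcal N_s(t)\le C\varepsilon$ for all $t\ge0$.
\item There is exactly one equilibrium $(\eta_\infty,p_\infty)$ with the invariants $(J,b)$ of the data and with $\nm{B_\infty-\bar B}_{\cH^s}+\nm{\nabla p_\infty}_{r}\le C\varepsilon_0$. For $t\ge1$ and $0\le\sigma\le s$,
\begin{equation}\label{decay}
\nm{\eta(t)-\eta_\infty}_{\cL^\sigma}+\nm{B(t)-B_\infty}_\sigma+t^{1/2}\nm{\nabla u(t)}_\sigma\le C\varepsilon\,t^{-(s-\sigma)/2}.
\end{equation}
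\item The rate is sharp. For every $t\ge1$ and $\varepsilon\le\varepsilon_0$ there are admissible data of size at most $\varepsilon$ such that $\nm{\eta(t)-\eta_\infty}_\sigma\ge C^{-1}\varepsilon\,t^{-(s-\sigma)/2}$ for $0\le\sigma\le s$.
\end{enumerate}
\end{thm}

\begin{thm}\label{inst}
Let $s>3$ and $|\bar B_3|=\mc$. There is $\theta_0>0$ such that, for all small $\iota>0$, there are admissible data $(\eta_0^\iota,0,B_0^\iota)$ with the following properties. The functions $\eta_0^\iota$ and $B_0^\iota-\bar B$ are smooth on $\overline\Omega$, are supported in a fixed compact set, and are $O(\iota)$ in every $C^k$. The solution exists up to a time $T^\iota\le\iota^{-3}|\log\iota|^3$ at which $\mathcal N_s(T^\iota)=\theta_0$.
\end{thm}

Call the rest state \emph{stable} if, for every $\delta>0$, all solutions with sufficiently small $\varepsilon$ extend to $[0,\infty)$ and satisfy $\mathcal N_s\le\delta$. Theorems \ref{stab} and \ref{inst}, together with Wang's instability theorem for $|\bar B_3|<\mc$, give the following.

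\begin{cor}
For every $s>3$ and every $\bar B\in\R^3$, the rest state is stable if and only if $|\bar B_3|>\mc$.
\end{cor}

\begin{remark}
Theorem \ref{stab} covers all Eulerian data for which the interface is the graph of a small $h_0\in H^{s+1/2}(\R^2)$ and $\tilde u_0$, $\tilde B_0-\bar B$ are small in $H^s(\Omega_\pm(0))$. One takes $\eta_0=\bar h_0e_3$, where $\bar h_0\in H^{s+1}\cap H^1_0$ extends $h_0$. The field may jump across the interface, and no compatibility condition on the stress is needed. Under \eqref{frozen}, uniqueness forces $\eta_\infty=0$. We then recover the asymptotic stability of \cite{W}, with $s>3$ in place of $s\ge16$.
\end{remark}

\begin{remark}
Our norms contain few vertical derivatives, so we do not reproduce the high-order vertical estimates of \cite{W}. We do not claim that $s>3$ is the lowest possible regularity. The data in Theorem \ref{inst} violate \eqref{frozen}, and we make no claim about the critical case within that restricted class.
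\end{remark}

We now describe the proofs. Section \ref{sec3} contains the linear estimates and the local theory. In Section \ref{sec4} we prove Theorem \ref{stab}. The limit is not known in advance, and $\eta$, $B-\bar B$ and $p$ do not decay. We therefore subtract no equilibrium. Instead we estimate the derivatives $\p_i$, $\p_t$ and $\p_i\p_t$ of the solution, $i=1,2$, each with its own power of $t$. Testing the equations with both the displacement and the velocity comes from \cite{TW,W}, and playing decay at low order against bounds at high order comes from Guo and Tice \cite{GT}.

Two facts control the terms that do not decay. First, the variation of $a\nabla p$ appears to lose a derivative, but the loss cancels (Lemma \ref{null}). This is the cancellation behind Alinhac's good unknown \cite{Al}. Second, by \eqref{jumps}, $\pi$ and $\jump B$ are as small as the viscous stress.

In Section \ref{sec5} we prove Theorem \ref{inst}. We weaken the field by the factor $1-\iota$ in one flux tube. Disturbances of wavelength about $\iota$ then have negative energy, but they grow only at a rate of order $\iota^3$. To reach a size independent of $\iota$, we show that states of negative energy have short wavelength. We then use a virial argument in the spirit of Levine \cite{Le}. Appendix \ref{app} collects the product and transport estimates.

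\medskip\noindent{\bf Notation.} From now on $\bar B_3\neq0$. We write $A\ls B$ if $A\le CB$, where $C$ depends only on $s$ and the physical parameters. A star denotes horizontal components. We put
\[
\Gamma=(\nabla\eta,\,J-1,\,b-\bar B),\qquad U=(\eta,\,u,\,B-\bar B,\,p).
\]
Note that $\nm{(J-1,b-\bar B)}_{\cH^s}\ls\varepsilon$. The derivative of $\cof$ at $F$ in the direction $M$ is written $a'[M]$. The norm of $L^2_{x_3}L^\infty_{x_*}$ is written $\nm\cdot_{2,\infty}$. We use repeatedly that
\begin{equation}\label{ibp}
\int_\Omega\nabla q\cdot\Xi+\int_\Sigma\jump q\,\Xi_3=-\int_\Omega q\dv\Xi
\end{equation}
if $\Xi_3$ is continuous across $\Sigma$ and vanishes on $\p\Omega$. When $\dv\Xi=0$, this needs only $\Xi,\nabla q\in L^2$ and $\jump q\in H^{1/2}$.

\section{Linear theory}\label{sec3}

\subsection{The potential energy}
Define
\[
Q(w,\psi)=\int_\Omega J^{-1}Dw\cdot D\psi-\kappa\int_\Sigma w_3\psi_3 .
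\]
The first lemma extends the inequality in \cite{W} that defines $\mc$ to curved field lines.

\begin{lem}\label{coer}
If $|\bar B_3|>\mc$ and $\varepsilon$ is small, then $Q(\psi,\psi)\simeq\nm{D\psi}_0^2$ on $H^1_0(\Omega)$.
\end{lem}
\begin{proof}
Let $y(x_3)^2=\int_{\R^2}|b_3||\psi|^2dx_*$. Since $\dv(b|\psi|^2)=2\psi\cdot D\psi$, we have $|y'|^2\le\int_{\R^2}|b_3|^{-1}|D\psi|^2dx_*$. As $y(-m)=y(\ell)=0$, it follows that $(\frac1\ell+\frac1m)y(0)^2\le\int_\Omega|b_3|^{-1}|D\psi|^2$. Hence $\kappa|\psi|_0^2\le\mc^2(\inf b_3^2)^{-1}\nm{D\psi}_0^2$. Finally, $J-1$ and $b_3-\bar B_3$ are $O(\varepsilon)$ in $L^\infty$.
\end{proof}

\begin{lem}\label{null}
Let $\varepsilon+\nm\Gamma_{\cH^r}+\nm\Gamma_{\cL^r}$ be small. For $w,\psi\in H^1_0(\Omega)$,
\[
\Big|\int_\Omega a'[\nabla w]\nabla p\cdot\psi\Big|\ls\nm{\nabla p}_r\big(\nm{Dw}_0+\nm{a:\nabla w}_0\big)\big(\nm{D\psi}_0+\nm{a:\nabla\psi}_0\big).
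\]
\end{lem}
\begin{proof}
Let $P=F^{-T}\nabla p$. Since $r>2$, we have $\nm P_{2,\infty}+\nm{\nabla_*P}_{2,\infty}\ls\nm{\nabla p}_r$. Differentiating $a=JF^{-T}$ gives
\[
a'[\nabla w]\nabla p\cdot\psi=(a:\nabla w)\,P\cdot\psi-P\cdot(a^T\psi\cdot\nabla)w .
\]
Write $a^T\psi=\theta b+\xi$ with $\theta=N\cdot\psi/b_3$, so that $\xi_3=0$. The vector $\xi$ is horizontal, so integration by parts produces no boundary term:
\[
\int_\Omega P\cdot(a^T\psi\cdot\nabla)w=\int_\Omega\big(\theta P\cdot Dw-(\dv\xi)P\cdot w-w\cdot(\xi\cdot\nabla_*)P\big).
\]
Now $\dv\xi=a:\nabla\psi-D\theta$ and $\nm{D\theta}_0\ls\nm{D\psi}_0+\nm{\nabla\Gamma}_{2,\infty}\nm\psi_{\cL^0}$. By Lemma \ref{transport}, $\nm\psi_{\cL^0}\ls\nm{D\psi}_0$, and likewise for $w$. H\"older's inequality completes the proof.
\end{proof}

\subsection{The two-phase Stokes system}
On a time interval $\mathcal I=(t_0,t_1)$ of length at least $1$, define
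\begin{gather*}
\mathbb K_0=L^2_tH^r_*\cap H^{1/2}_tH^{r-1}_*,\qquad\mathbb K=\mathbb K_0\cap L^2_t\cH^r,\\
\nm v_{\mathbb U}=\nm{\nabla v}_{L^2_t\cH^r}+\nm{v_t}_{L^2_tH^{r-1}_*},\qquad
\nm q_{\mathbb P}=\nm{\nabla q}_{L^2_tH^{r-1}_*}+\nm{\jump q}_{L^2_tH^{r-1/2}},
\end{gather*}
where $v(t)\in H^1_0(\Omega)$. Interpolation gives $\nm{\nabla v}_{\mathbb K}+\nm v_{C_t\cH^r}\ls\nm v_{\mathbb U}$. If $|\mathcal I|=1$, multiplication by $\gamma\in H^1_t\cH^r$ is bounded on $L^2_t\cH^r$, on $L^2_tH^{r-1}_*$ and on $H^1_tH^{r-1}_*$. Therefore
\begin{equation}\label{mult}
\nm{\gamma\nabla v}_{\mathbb K}+\nm{\gamma v}_{H^1_tH^{r-1}_*}\ls\nm\gamma_{H^1_t\cH^r}\nm v_{\mathbb U}.
\end{equation}
On a longer interval, the square of each norm is equivalent to the sum of the squares over a cover by overlapping unit intervals.

Consider, in distributions on $\Omega$ and with $\Psi_3=0$ on $\p\Omega$, the system
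\begin{equation}\label{stokes}
\rho v_t-\dv(\mu\mathbb Dv-qI+S)=f,\qquad\dv v=G=\dv\Psi .
\end{equation}

\begin{lem}\label{maxreg}
The following hold with constants independent of $\mathcal I$.
\begin{enumerate}
\item If $v\in\mathbb U$ solves \eqref{stokes}, and $v$ and the data vanish near $t_0$, then
\[
\nm{(v_t,\nabla_*q)}_{L^2_tH^{r-1}_*}\ls\nm f_{L^2_tH^{r-1}_*}+\nm{(S,G)}_{\mathbb K_0}+\nm\Psi_{H^1_tH^{r-1}_*}.
\]
\item If $v_0\in H^1_0\cap\cH^r$ and $\dv v_0=\dv\Psi(t_0)$, there is a unique solution with $v(t_0)=v_0$, and
\[
\nm v_{\mathbb U}+\nm q_{\mathbb P}\ls\nm{v_0}_{\cH^r}+\nm f_{L^2_tH^{r-1}_*}+\nm{(S,G)}_{\mathbb K}+\nm\Psi_{H^1_tH^{r-1}_*}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Lambda$ commutes with the system, we may replace $r$ by $1$. Extend the data to $t\in\R$, by zero to the left in case (1). Take the Fourier transform in $(t,x_*)$, with dual variables $(\omega,\xi)$. Write $\nm\cdot$ for the norm of $L^2(-m,\ell)$, and put
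\[
d=(1+|\omega|+|\xi|^2)^{-1/2},\qquad \nm v_d=d^{-1}\nm v+\nm{\nabla v}.
\]

Let $z$ be the gradient part of $\Psi$ in the Helmholtz decomposition of $L^2(\Omega)$. Then $\dv z=G$, $z_3=0$ on $\p\Omega$, $\nm z\le\nm\Psi$ and $\nm{\nabla z}\le\nm G$. Fix a smooth $\varphi$ with small support, $\varphi(0)=0$ and $\varphi'(0)=1$. At the lower wall, add to $z$ the divergence-free field
\[
\Big(-z_*(-m)\,\varphi'\big(\tfrac{x_3+m}d\big),\ i\xi\cdot z_*(-m)\,d\,\varphi\big(\tfrac{x_3+m}d\big)\Big),
\]
and do the same at the upper wall. The norm $\nm\cdot_d$ of this field is $\ls d^{-1/2}|z(-m)|\ls\nm z_d$. We obtain $\bar v\in H^1_0$ with
\begin{equation}\label{corr}
\dv\bar v=G,\qquad d^{-1}\nm{\bar v}_d\ls(1+|\omega|)\nm\Psi+d^{-1}\nm G .
\end{equation}

By the inequalities of Korn and Poincar\'e, the form $i\omega\int\rho|v|^2+\int\frac\mu2|\mathbb Dv|^2$ has modulus $\gtrsim\nm v_d^2$. The Lax--Milgram lemma therefore gives a divergence-free $v-\bar v$ such that $v$ solves \eqref{stokes}, and
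\[
d^{-1}\nm v_d\ls\nm f+d^{-1}\big(\nm S+\nm{\bar v}_d\big).
\]
By Plancherel's theorem this bounds $v_t$ and $\Lambda\nabla v$ in $L^2$. The bound on $\nabla_*q$ follows from the equation and Ne\v cas' inequality $\nm h_{L^2}\ls\nm h_{H^{-1}}+\nm{\nabla h}_{H^{-1}}$, applied to $h=\p_iq$. Solutions on $(-\infty,t_1)$ are unique by the energy identity, so (1) follows.

If $S,G\in\mathbb K$, we recover $\p_3^2v_*$ from the horizontal equations, $\p_3^2v_3$ from the divergence, $\p_3q$ from the vertical equation, and $\jump q$ from the jump condition. It remains to correct the initial value by a divergence-free element of $H^1_0$. We use the semigroup of the self-adjoint Stokes operator in $L^2(\rho\,dx)$, whose form domain consists of these elements. This correction has $v_t\in L^2_tL^2$. Its other derivatives are bounded by the estimate above with $\omega=0$ and $f=-\rho v_t$.
\end{proof}

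Taking $\omega=0$ in \eqref{corr} defines a linear map $\Psi\mapsto\mathcal P\Psi\in H^1_0(\Omega)$ such that
\begin{equation}\label{bog}
\dv\mathcal P\Psi=\dv\Psi,\qquad\nm{\nabla\mathcal P\Psi}_0\ls\nm\Psi_0+\nm{\dv\Psi}_0 .
\end{equation}

\subsection{Local well-posedness}
The linear perturbed form of \eqref{lag} is
\begin{equation}\label{pert}
\begin{cases}
\rho u_t-\mu\dv\mathbb Du+\nabla p-\bar B\cdot\nabla B=G^1,\qquad\dv u=G^2=\dv\Psi,\\
\jump{pe_3-\mu\mathbb Du\,e_3-\bar B_3B}-\kappa\eta_3e_3=\jump{G^3},\\
B_t-\bar B\cdot\nabla u=G^4,\qquad\dv B=G^5,
\end{cases}
\end{equation}
where
\begin{align*}
G^1&=\dv(\cC\nabla u-\mu\mathbb Du)+\rho(1-J)u_t+(I-a)\nabla p+(b-\bar B)\cdot\nabla B,\\
G^3&=(\cC\nabla u-\mu\mathbb Du)e_3-|N|^{-2}\big((\cC\nabla u)e_3\cdot N\big)(N-e_3)+(b_3-\bar B_3)(B-\bar B),\\
G^2&=(I-a):\nabla u,\qquad\Psi=(I-a)^Tu,\\
G^4&=(b/J-\bar B)\cdot\nabla u,\qquad G^5=(I-a):\nabla B.
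\end{align*}
We used \eqref{jumps} to write $G^3$. Conversely, the scalar product of the jump condition in \eqref{pert} with $N$ gives back the formula for $\pi$, so the two jump conditions are equivalent. The last equation in \eqref{pert} follows from $\dv b=0$.

Let $\gamma$ denote a smooth function of $\Gamma$, in each fluid, that vanishes at $0$. The nonlinear terms are of three types:
\begin{enumerate}
\item[(I)] $\gamma\nabla u$ in $G^2,G^3,G^4$, its divergence in $G^1$, and $\gamma u$ in $\Psi$;
\item[(II)] $\gamma u_t$, $\gamma\nabla p$ and $\gamma\nabla B$ in $G^1,G^5$;
\item[(III)] $(b_3-\bar B_3)(B-\bar B)$ in $G^3$.
\end{enumerate}
We measure $G=(G^1,\dots,G^5,\Psi)$ and $U$ by
\begin{align*}
\nm G_{\mathbb Y}&=\nm{(G^1,G^5)}_{L^2_tH^{r-1}_*}+\nm{(G^2,G^3,G^4)}_{\mathbb K}+\nm\Psi_{H^1_tH^{r-1}_*},\\
\nm U_{\mathbb X}&=\nm u_{\mathbb U}+\nm p_{\mathbb P}+\nm{(\nabla\eta,B-\bar B)}_{H^1_t\cH^r}.
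\end{align*}
Let $\varepsilon_r$ be defined like $\varepsilon$, with $s$ replaced by $r$.

\begin{prop}\label{local}
For each $T\ge1$ there are $\delta_T,C_T>0$ with the following property. If the data are admissible, $\varepsilon<\infty$ and $\varepsilon_r\le\delta_T$, then \eqref{lag} has a unique solution on $[0,T]$, and
\[
\nm U_{\mathbb X}+\nm{t\p_tU}_{\mathbb X}\le C_T\varepsilon_r,\qquad
\nm{\nabla_*U}_{\mathbb X}+\nm{t\p_t\nabla_*U}_{\mathbb X}\le C_T\varepsilon .
\]
\end{prop}
\begin{proof}
Regard $\eta$ and $B$ as time integrals. The left side of \eqref{pert}, without its last equation, is the Stokes system with extra terms containing $\int_0^tu$. For $u(0)=0$, the square of the $\mathbb K$ norm of $\int_0^t\nabla u$ is $\ls_T\int_0^t\nm u_{\mathbb U(0,t')}^2dt'$. Lemma \ref{maxreg}(2) and Picard iteration thus solve the linear problem, with the same estimate and a constant depending on $T$.

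By \eqref{mult} and Appendix \ref{app}, $G\in\mathbb Y$ is a smooth function of $U\in\mathbb X$ and of $(J-1,b-\bar B)\in\cH^r$, and it vanishes to second order at $0$. A contraction argument on the functions with the given initial values produces a small solution. The same estimate shows that it depends on the data in a Lipschitz way. It also gives uniqueness, since the $\mathbb X$ norm of any other solution is continuous in the final time.

For the remaining bounds we use Angenent's parameter trick \cite{An}. Let $h$ be a horizontal vector and let $\theta$ be close to $1$. The function $(\eta,\theta u,B,p)(\theta t,x+h)$ solves the same problem with translated data, with $\theta u_0$ in place of $u_0$, and with $(\rho/\theta^2,\mu/\theta)$ in place of $(\rho,\mu)$; the constant $\kappa$ is unchanged. We move the change of coefficients into $G$. Then we apply the linear estimate to the differences in $h$, in $\theta$, and in both. Since $G$ is $C^2$ and its derivative in $U$ is small, these differences are $O(|h|\varepsilon)$, $O(|\theta-1|\varepsilon_r)$ and $O(|h||\theta-1|\varepsilon)$ in $\mathbb X$. Weak limits of the difference quotients give the claim.
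\end{proof}

In particular, a solution can be continued as long as the quantity $\varepsilon_r$, evaluated at time $t$, stays below a fixed small constant.

\section{Nonlinear stability for $|\bar B_3|>\mc$}\label{sec4}

For $V=(\zeta,v,Y,q)$, which will be $U$ or one of its derivatives, define
\begin{gather*}
\cS(V)=\nm Y_{\cH^r}+\nm{\nabla v}_{\cH^r}+\nm{v_t}_{r-1}+\nm{\nabla q}_{r-1}+|\jump q|_{r-1/2},\\
\cS^\sharp(V)=\cS(V)+\cS(\p_1V)+\cS(\p_2V).
\end{gather*}
Thus $\cS^\sharp$ is equivalent to $\cS$ with $r$ replaced by $s$. For a solution on $[0,T]$, $T\ge1$, put
\[
\langle f\rangle_\alpha=\sup_{1\le\tau\le T}\tau^\alpha\Big(\frac1\tau\int_{\tau/2}^\tau f^2dt\Big)^{1/2}
\]
and
\begin{align*}
\cG={}&\varepsilon+\langle\cS^\sharp(U)\rangle_0+\langle\cS^\sharp(U_t)\rangle_1+\langle\cS(U_t)\rangle_{3/2}\\
&+\sup_{1/2\le t\le T}\big(t^{1/2}\nm{\nabla u}_s+t^{(s+1)/2}\nm{\nabla u}_0\big).
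\end{align*}

\begin{thm}\label{apriori}
There is $\delta>0$, independent of $T$, such that $\cG\le\delta$ implies $\cG\ls\varepsilon$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{stab}(1)]
By Proposition \ref{local}, $\cG$ is continuous in $T$ and $\cG\ls\varepsilon$ for $T=1$. By \eqref{pw} below, $\cG$ controls $\mathcal N_s$ and the norm needed for continuation. Theorem \ref{apriori} and a continuity argument finish the proof.
\end{proof}

We now prove Theorem \ref{apriori}. Assume $\cG\le\delta$, and put
\[
\cZ^2=\varepsilon\cG+\cG^3,\qquad\fd(t)=\cS^\sharp(U_t)+t^{1/2}\cS(U_t)+\cG t^{-1}.
\]
Summing over dyadic intervals gives
\begin{equation}\label{dint}
\int_1^\tau t^2\fd^2\,dt\ls\cG^2\tau,\qquad\int_1^\tau t\,\fd\,dt\ls\cG\tau .
\end{equation}

\begin{lem}
For $1\le t\le T$,
\begin{gather}
\begin{split}
\cS^\sharp(U)+\nm\eta_{\cL^s}+\nm\Gamma_{\cL^r}+\nm\Gamma_{\cH^r}+t^{-1/2}\nm\Gamma_{\cH^s}\qquad&\\
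{}+t^{1/2}\nm{\nabla u}_{\cH^s}+t\nm{\nabla u}_{\cH^r}&\ls\cG,
\end{split}\label{pw}\\
\nm u_{\cL^s}+\nm{\nabla u}_{\cL^r}+\nm{\nabla u}_{\cH^r}+t^{1/2}\big(\nm{\nabla u}_{\cL^{r-1}}+\nm{\nabla u_t}_{\cH^r}\big)\ls\fd .\label{av}
\end{gather}
\end{lem}
\begin{proof}
We bound $\cS^\sharp(U)(t)$ by its mean over $[t/2,t]$ plus $\int_{t/2}^t\cS^\sharp(U_t)$. Both are $\ls\cG$. Since $D\eta=JB-b$, Lemma \ref{transport} then bounds $\eta$ in $\cL^s$ and $\nabla\eta$ in $\cL^r\cap\cH^r$.

Next, $JB_t=Du$ and $JB_{tt}=Du_t$. For $\sigma=r,s$ we therefore have
\[
\nm{Du(t)}_{\cH^\sigma}^2\ls\int_{t/2}^t\big(\nm{B_t}_{\cH^\sigma}^2+\nm{\nabla u_t}_{\cH^\sigma}^2\big)\ls\cG^2t^{-1-(s-\sigma)}.
\]
Interpolation gives $\nm{\nabla u}_r\ls\cG t^{-1}$. The last two bounds in \eqref{pw} now follow from \eqref{tr3}, and integrating $\Gamma_t=(\nabla u,0,0)$ bounds $\nm\Gamma_{\cH^s}$. Finally, \eqref{av} follows from \eqref{pw} and Lemma \ref{transport} applied to $u$.
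\end{proof}

\subsection{Energy evolution}
Suppose that $w(t)\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{model}
\int_\Omega\rho Jw_{tt}\cdot\psi+\cV(w_t,\psi)+Q(w,\psi)=\cR(\psi)\qquad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
For a large constant $K$, define
\begin{gather*}
e[w]=\tfrac12\int_\Omega\rho J|w_t|^2+\tfrac12Q(w,w),\qquad\cD[w]=\nm{Dw}_0^2+\nm{\nabla w_t}_0^2,\\
\cE[w]=Ke[w]+\tfrac12\cV(w,w)+\int_\Omega\rho Jw_t\cdot w .
\end{gather*}
By Lemma \ref{coer}, $0\le e[w]\ls\cD[w]$ and $\cE[w]\simeq\nm{w_t}_0^2+\nm{\nabla w}_0^2$. Testing with $w_t$ and with $w$ gives, for some $c>0$,
\begin{gather}
e[w]'+\cV(w_t,w_t)=\cR(w_t),\label{e1}\\
\cE[w]'+c\,\cD[w]\le K\cR(w_t)+\cR(w)+\tfrac12\cV_t(w,w).\label{e2}
\end{gather}
Here $\cV_t$ is the form with coefficient $\p_t\cC=O(\nabla u)$. In the applications below, Proposition \ref{local} justifies these identities for $t\ge1$ and bounds all energies at $t=1$ by $C\varepsilon^2$.

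\subsubsection{The highest horizontal derivatives}
Fix $i\in\{1,2\}$ and let $L=\Lambda^r\p_i$, $w=L\eta$, $q=Lp$. Put $\{f,h\}=L(fh)-fLh-hLf$. We apply $L$ to \eqref{weak} and use \eqref{ibp} for the pressure. Since $\dv b=0$, the magnetic term is
\[
\int_\Omega L\big((B-\bar B)\otimes b\big):\nabla\psi=\int_\Omega LB\cdot D\psi-\int_\Omega[L,b_j]\p_jB\cdot\psi-\int_\Sigma[L,b_3]\jump B\cdot\psi .
\]
We find that $w$ solves \eqref{model} with $\cR=\cR_1+\cR_2+\cR_3+\cR_4$, where
\begin{align*}
\cR_1(\psi)&=\int_\Omega q\,a:\nabla\psi,\qquad
\cR_2(\psi)=-\int_\Omega a'[\nabla w]\nabla p\cdot\psi,\\
\cR_3(\psi)&=-\int_\Omega(f_0\cdot\psi+f_1\cdot D\psi)-\int_\Sigma f_2\cdot\psi,\\
\cR_4(\psi)&=-\int_\Omega f_3:\nabla\psi-\int_\Sigma f_4\cdot\psi,
\end{align*}
and
\begin{align*}
f_0&=\rho[L,J]u_t-[L,b_j]\p_jB+\{a,\nabla p\}+(La-a'[\nabla w])\nabla p,\\
f_1&=LB-J^{-1}Dw=L(b/J)+[L,b_j/J]\p_j\eta,\\
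f_2&=\{\pi,N\}-\kappa w_3(N-e_3)-[\Lambda^r,b_3]\p_i\jump B,\\
f_3&=(L\cC)\nabla u+\{\cC,\nabla u\},\qquad f_4=\pi LN-\Lambda^r(\p_ib_3\jump B).
\end{align*}
We write $\dot\cR$ for the time derivative of $\cR$ with $\psi$ held fixed.

\begin{lem}\label{rem}
For $1\le t\le T$,
\begin{gather}
|\cR_3(\psi)|\ls(\varepsilon+\cG^2)\nm{D\psi}_0,\qquad|\dot\cR_3(\psi)|\ls\cG\fd\nm{D\psi}_0,\label{r3}\\
|\cR_4(\psi)|\ls\cG\min(\fd,\cG t^{-1/2})\nm{\nabla\psi}_0,\qquad|\dot\cR_4(\psi)|\ls\cG\fd\nm{\nabla\psi}_0,\label{r4}\\
\nm{a:\nabla w}_0\ls\varepsilon+\cG^2,\qquad\nm{a:\nabla w_t}_0+\nm{a:\nabla w_{tt}}_0\ls\cG\fd,\label{rd}\\
\begin{gathered}
\nm{Dw}_0+\nm q_0+t^{-1/2}\nm{\nabla w}_0+t^{1/2}\nm{\nabla w_t}_0\ls\cG,\\
\nm{Dw_t}_0+\nm{q_t}_0+\nm{\nabla w_{tt}}_0\ls\fd .
\end{gathered}\label{rw}
\end{gather}
\end{lem}
\begin{proof}
Since $a$ is a quadratic polynomial in $\nabla\eta$, the matrix $La-a'[\nabla w]$ is a sum of terms $\{\p_j\eta_k,\p_l\eta_n\}$. Applying \eqref{comm} for each $x_3$, we obtain
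\begin{align*}
\nm{f_0}_{L^1_{x_3}L^2}&\ls\varepsilon(\nm{u_t}_r+\nm{\nabla B}_r)+\nm\Gamma_{\cL^r}\nm{\nabla p}_r,\qquad
\nm{f_1}_0\ls\varepsilon(1+\nm{\nabla\eta}_{\cL^r}),\\
|f_2|_0&\ls\nm\Gamma_{\cL^r}(|\pi|_r+|\eta|_s)+\varepsilon|\jump B|_r .
\end{align*}
As $\nm\psi_{\cL^0}\ls\nm{D\psi}_0$, the first bound in \eqref{r3} follows from \eqref{pw}. Apart from the time-independent term $L(b/J)$, each term is a product of at least two factors that are $\ls\cG$ in the norms displayed. The time derivative of any factor is $\ls\fd$ in the same norm, by \eqref{av} and the definition of $\fd$. This proves the second bound in \eqref{r3}. Since $Dw=J(LB-f_1)$, we also get \eqref{rw}.

By \eqref{jumps},
\[
|\pi|_{r-1}\ls\nm{\nabla u}_{\cL^{r-1}},\qquad|\jump B|_{r-1/2}\ls\nm{\nabla u}_{\cH^r}.
\]
It follows that
\[
\nm{f_3}_0+|f_4|_{-1/2}\ls\nm\Gamma_{\cH^s}\nm{\nabla u}_{\cL^{r-1}}+\cG\nm{\nabla u}_{\cH^r}.
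\]
By \eqref{pw} and \eqref{av}, this is the first bound in \eqref{r4}. For the time derivative we use $\nm{\p_t\cC}_s+\nm{N_t}_{\cH^s}\ls\cG t^{-1/2}$ and $|\pi_t|_{r-1}+|\jump{B_t}|_{r-1/2}\ls\cS(U_t)$. They give
\[
\nm{\p_tf_3}_0+|\p_tf_4|_{-1/2}\ls\cG t^{-1/2}\nm{\nabla u}_{\cL^{r-1}}+\cG t^{1/2}\cS(U_t)+\nm{\nabla u}_{\cL^r}\nm{\nabla u}_r\ls\cG\fd .
\]

Finally, $a:\nabla\p_i\eta=\p_iJ$ and $a:\nabla u=0$. Hence
\[
a:\nabla w=LJ-[\Lambda^r,a]:\nabla\p_i\eta,\qquad a:\nabla w_t=-La:\nabla u-\{a,\nabla u\}.
\]
The first expression is bounded by \eqref{comm}. The second has the same form as $f_3$, so it and its time derivative are $\ls\cG\fd$ in $L^2$. Since also $\nm{a_t:\nabla w_t}_0\ls\cG\fd$, we obtain \eqref{rd}.
\end{proof}

\begin{prop}\label{top}
For $1\le\tau\le T$,
\[
\tau^2\nm{\nabla w_t(\tau)}_0^2+\int_1^\tau\big(\nm{Dw}_0^2+t\nm{\nabla w_t}_0^2+t^2\cD[w_t]\big)dt\ls\cZ^2\tau .
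\]
\end{prop}
\begin{proof}
Lemmas \ref{null} and \ref{rem} give
\[
|\cR(w)|+|\cV_t(w,w)|\ls\cZ^2,\qquad|\cR(w_t)|\ls(\varepsilon+\cG^2)\fd .
\]
Integrating \eqref{e2} and using \eqref{dint}, we get $\int_1^\tau\cD[w]\ls\cZ^2\tau$. Now multiply \eqref{e1} by $t$ and integrate. Since $e[w]\ls\cD[w]$, we obtain
\begin{equation}\label{mid}
\int_1^\tau t\nm{\nabla w_t}_0^2\,dt\ls\cZ^2\tau .
\end{equation}

The function $w_t$ solves \eqref{model} with right side $\dot\cR-\cV_t(w_t,\cdot)$. Let $\psi$ be $w_t$ or $w_{tt}$. By \eqref{rd} and \eqref{rw},
\[
\nm{D\psi}_0\ls\fd,\qquad\nm{a:\nabla\psi}_0\ls\cG\fd,\qquad\nm{\nabla\psi}_0\ls t^{1/2}\fd .
\]
Since $\nm{\nabla u}_{L^\infty}\ls t^{-1/2}\fd$, the terms $\dot\cR_1(\psi)$, $\dot\cR_3(\psi)$ and $\cV_t(w_t,\psi)$ are $O(\cG\fd^2)$.

In $\dot\cR_2(\psi)$, the term containing $a'[\nabla w_t]$ is $O(\cG\fd^2)$ by Lemma \ref{null}. The other terms are products of $\nabla w$ with $\nabla u\nabla p$ or with $F\nabla p_t$. Since $\nm{\nabla w}_{\cL^{-1}}\ls\cG$ and $r-1>1$, their norm in $H^{-1}_*$ is
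\[
\ls\cG(\nm{\nabla u}_{\cL^{r-1}}+\nm{\nabla p_t}_{r-1})\ls\cG t^{-1/2}\fd .
\]
So they also contribute $O(\cG\fd^2)$.

By \eqref{r4}, $\dot\cR_4(w_{tt})=O(\cG\fd^2)$. For the remaining term we write
\[
\dot\cR_4(w_t)=\frac d{dt}\cR_4(w_t)-\cR_4(w_{tt}),\qquad|\cR_4(w_{tt})|\ls\cG\fd^2,\qquad|\cR_4(w_t)|\ls\cG^3t^{-1}.
\]
Thus \eqref{e2} gives
\[
\frac d{dt}\big(\cE[w_t]-\cR_4(w_t)\big)+c\,\cD[w_t]\ls\cG\fd^2 .
\]
Multiply by $(t+t_0)^2$ and note that $\cE[w_t]\ls\nm{\nabla w_t}_0^2+\cD[w_t]$. For a large fixed $t_0$, the multiple of $(t+t_0)\cD[w_t]$ that comes from the weight is absorbed. The claim follows from \eqref{dint} and \eqref{mid}.
\end{proof}

\subsubsection{The time derivative}

\begin{prop}\label{low}
For $1\le\tau\le T$,
\[
\tau^{s+2}\nm{\nabla u(\tau)}_0^2+\int_1^\tau t^{s+2}\cD[u]\,dt\ls\cZ^2\tau .
\]
\end{prop}
\begin{proof}
Differentiating \eqref{weak} in time shows that $u$ solves \eqref{model} with right side
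\[
-\cV_t(u,\psi)-\int_\Omega a'[\nabla u]\nabla p\cdot\psi-\int_\Sigma\big(\pi N_t-\kappa u_3(N-e_3)\big)\cdot\psi-\Pi(\psi),
\]
where $\Pi(\psi)=\int_\Omega\nabla p_t\cdot a^T\psi+\int_\Sigma\jump{p_t}N\cdot\psi$. The fields $a^Tu$ and $\p_t(a^Tu)$ are divergence free. By \eqref{ibp}, $\Pi(u)=0$ and
\[
|\Pi(u_t)|=\Big|\int_\Omega\nabla p_t\cdot a_t^Tu+\int_\Sigma\jump{p_t}N_t\cdot u\Big|\ls\cS(U_t)\nm{\nabla u}_0^2 .
\]
Here we used $|N_t|_{-1/2}\ls|u|_{1/2}\ls\nm{\nabla u}_0$. By the same bound and \eqref{jumps}, the terms containing $\cV_t$ and $\pi$ are $\ls\nm{\nabla u}_{\cH^r}\nm{\nabla u}_0\nm{\nabla\psi}_0$. For $\psi=u$ or $u_t$, the other two terms are $\ls\cG\cD[u]$, by Lemma \ref{null} and $a:\nabla u=0$. Therefore
\[
\cE[u]'+\tfrac c2\cD[u]\ls\fd\nm{\nabla u}_0^2\le\cG^2t^{-s-1}\fd .
\]
Splitting the horizontal frequencies at $k\ge1$ gives
\[
\cE[u]\ls k^2\cD[u]+k^{-2s}\sum_{i=1,2}\nm{\nabla\Lambda^r\p_iu}_0^2 .
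\]
Take $k^2=\nu(t+t_0)$, with $\nu$ small and $t_0=1/\nu$. Multiply the differential inequality by $(t+t_0)^{s+2}$. The term $k^2\cD[u]$ is absorbed, and we conclude by \eqref{dint} and \eqref{mid}.
\end{proof}

\subsection{Estimates via Stokes regularity}
Let $\mathcal W(V)=\nm Y_r+\nm{\nabla v}_r+\nm\zeta_{\cH^r}$. Let $(Z,\alpha)$ be one of the pairs
\[
(\p_i,0),\qquad(\p_i\p_t,1),\qquad(\p_t,3/2).
\]
We claim that
\begin{equation}\label{W}
\langle\mathcal W(ZU)\rangle_\alpha\ls\cZ .
\end{equation}
For the first two pairs this follows from Proposition \ref{top}, the identity $LB=J^{-1}Dw+f_1$ and \eqref{tr1}. The third pair is obtained by interpolation between the second and Proposition \ref{low}, since $\frac1s(1+\frac s2)+\frac rs=\frac32$.

\begin{prop}\label{strong}
For every $\tau_0\ge4$ and $\varepsilon$ small in terms of $\tau_0$,
\[
\langle\cS(ZU)\rangle_\alpha\le C\cZ+C\tau_0^{-1}\cG+C_{\tau_0}\varepsilon .
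\]
\end{prop}
\begin{proof}
The range $\tau\le\tau_0$ is covered by Proposition \ref{local}. Let $\tau>\tau_0$ and $\mathcal I=(\tau/4,\tau)$.

\emph{Step 1: the nonlinear terms.} We show that
\begin{equation}\label{ZG}
\nm{ZG}_{\mathbb Y(\mathcal I)}\ls\cG^2\tau^{1/2-\alpha}.
\end{equation}
A term of type (II) is $\ls\cG^2$ in $H^r_*$. Its time derivative is $\ls\cG\fd$ in $H^r_*$ and $\ls\cG t^{-1/2}\fd$ in $H^{r-1}_*$. For the term of type (III), the $H^1_t\cH^r$ norm of $Z\big((b_3-\bar B_3)(B-\bar B)\big)$ is $\ls\varepsilon\cG\tau^{1/2-\alpha}$, since $\nm{B_{tt}}_{\cH^\sigma}\ls\nm{\nabla u_t}_{\cH^\sigma}$ for $\sigma=r,s$.

For type (I), cover $\mathcal I$ by $O(\tau)$ overlapping unit intervals $\mathcal I_n$. By \eqref{pw} and the definition of $\cG$, the norms of
\[
\gamma,\quad\p_i\gamma,\quad\gamma_t,\quad\p_i\gamma_t
\]
in $H^1(\mathcal I_n;\cH^r)$ are $\ls\cG$, $\cG\tau^{1/2}$, $\cG\tau^{-1}$ and $\cG\tau^{-1/2}$, respectively. Moreover,
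\begin{gather*}
\nm u_{\mathbb U(\mathcal I_n)}\ls\cG\tau^{-1},\qquad\nm{\p_iu}_{\mathbb U(\mathcal I_n)}\ls\cG\tau^{-1/2},\\
\sum_n\nm{u_t}_{\mathbb U(\mathcal I_n)}^2\ls\cG^2\tau^{-2},\qquad\sum_n\nm{\p_iu_t}_{\mathbb U(\mathcal I_n)}^2\ls\cG^2\tau^{-1}.
\end{gather*}
Expand $Z(\gamma\nabla u)$ and $Z(\gamma u)$ by the Leibniz rule, apply \eqref{mult}, and sum the squares over $n$. For $Z=\p_i,\p_i\p_t,\p_t$ the sum is $\ls\cG^4$ times $1,\tau^{-1},\tau^{-2}$, respectively. This proves \eqref{ZG}.

\emph{Step 2: the linear estimate.} Write $ZU=(\zeta,v,Y,q)$. Let $\chi(t)$ vanish near $\tau/4$, equal $1$ on $[\tau/2,\tau]$, and satisfy $|\chi'|\ls1/\tau$. By \eqref{pert}, $(\chi v,\chi q)$ solves \eqref{stokes} with $\chi Z\Psi$ in place of $\Psi$ and with
\begin{align*}
S&=\chi\big(Y\otimes\bar B+(ZG^3+g\rho\zeta_3e_3)\otimes e_3\big),\\
f&=\chi\big(ZG^1-\p_3(ZG^3+g\rho\zeta_3e_3)\big)+\rho\chi'v .
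\end{align*}
The equations $\zeta_t=v$ and $Y_t=\bar B\cdot\nabla v+ZG^4$ bound $\zeta$ and $Y$ in $\mathbb K_0$. Lemma \ref{maxreg}(1), \eqref{W} and \eqref{ZG} therefore show that $\chi v_t$ and $\chi\nabla_*q$ are $O(\cZ\tau^{1/2-\alpha})$ in $L^2_tH^{r-1}_*$.

Up to errors of the same size, the horizontal components of \eqref{pert} give
\[
\chi(\mu\p_3^2v_*+\bar B_3\p_3Y_*)\approx0,\qquad\chi(\p_t\p_3Y_*-\bar B_3\p_3^2v_*)\approx0 .
\]
Hence $y=\chi\p_3Y_*$ satisfies $\mu y_t+\bar B_3^2y\approx\mu\chi'\p_3Y_*$, with $y(\tau/4)=0$. This equation is damped, so
\[
\nm y_{L^2_tH^{r-1}_*}\ls(\cZ+\tau^{-1}\cG)\tau^{1/2-\alpha}.
\]
The same bound follows for $\chi\p_3^2v_*$. The two divergence equations then control $\p_3^2v_3$ and $\p_3Y_3$. The vertical momentum equation controls $\p_3q$, and the jump condition controls $\jump q$.
\end{proof}

\subsection{Global energy estimates}

\begin{proof}[Proof of Theorem \ref{apriori}]
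The supremum in $\cG$ is $\ls\cZ$ by Propositions \ref{top} and \ref{low}. Integration in time gives
\[
\cS(U)(t)\ls\varepsilon+\int_1^t\cS(U_t)\ls\varepsilon+\langle\cS(U_t)\rangle_{3/2}.
\]
With Proposition \ref{strong} we arrive at
\[
\cG\le C(\varepsilon\cG+\cG^3)^{1/2}+C\tau_0^{-1}\cG+C_{\tau_0}\varepsilon .
\]
Choose $\tau_0$ large and then $\delta$ small.
\end{proof}

\subsection{The final state}

\begin{proof}[Proof of Theorem \ref{stab}(2)]
Since $\cS(U_t)$ is integrable on $[1,\infty)$, $U(t)$ converges with respect to $\cS$. By Lemma \ref{transport}, $\nabla\eta$ converges in $\cL^{r-1}\cap\cH^{r-1}$. As $u\to0$, the limit of $u_t$ is also zero. Hence the limit is an equilibrium with invariants $(J,b)$. By \eqref{pw} and weak lower semicontinuity,
\[
\nm{\eta_\infty}_{\cL^s}+\nm{B_\infty-\bar B}_{\cH^s}+\nm{\nabla p_\infty}_r\ls\varepsilon .
\]
Proposition \ref{low} gives $\int_t^\infty\nm{Du}_0\ls\varepsilon t^{-s/2}$. This proves \eqref{decay} for $\sigma=0$. The case $\sigma=s$ follows from \eqref{pw}, and the other cases follow by interpolation.

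For uniqueness, let $(\eta^j,p^j)$, $j=1,2$, be equilibria with invariants $(J,b)$ and $\nm{B^j-\bar B}_{\cH^s}+\nm{\nabla p^j}_r\le\delta$. By Lemma \ref{transport}, $\nabla\eta^j$ is $O(\delta+\varepsilon)$ in $\cL^r\cap\cH^r$. Put
\[
\zeta=\eta^1-\eta^2,\qquad q=p^1-p^2,\qquad\bar a=\int_0^1\cof(F^1-\theta\nabla\zeta)\,d\theta .
\]
Since $\det F^1=\det F^2$, we have $\bar a:\nabla\zeta=0$. As $\jump q=\kappa\zeta_3$, formula \eqref{ibp} gives $\int_\Omega\bar a\nabla q\cdot\zeta=-\kappa\int_\Sigma\zeta_3\,\bar ae_3\cdot\zeta$. Testing the difference of the two equations with $\zeta$ yields
\[
Q(\zeta,\zeta)=\kappa\int_\Sigma\zeta_3(\bar ae_3-e_3)\cdot\zeta-\int_\Omega\big((a^1-\bar a)\nabla p^1+(\bar a-a^2)\nabla p^2\big)\cdot\zeta .
\]
Both $a^1-\bar a$ and $\bar a-a^2$ equal $\frac12a'[\nabla\zeta]+O(|\nabla\zeta|^2)$, with $a'$ taken at $F^1$. Also $a^1:\nabla\zeta=O(|\nabla\zeta|^2)$. By Lemma \ref{null} and \eqref{L4}, the right side is $\ls(\delta+\varepsilon)\nm{D\zeta}_0^2$. Lemma \ref{coer} gives $\zeta=0$, and then $q$ is constant.
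\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(3)]
Let $\bar c=\bar B_*/\bar B_3$ and $y=x_*-x_3\bar c$. Fix nonzero functions $\chi\in C_c^\infty(\R^2)$ and $\vartheta\in C_c^\infty(0,\ell)$. For $k$ large, let
\[
V=\lambda k^{-s-1}\nabla^\perp\big(\chi(y)\sin ky_1\big),
\]
where $\lambda$ is a small fixed multiple of $\varepsilon$. Take $\eta_0=u_0=0$ and $B_0=\bar B+\bar B_3\vartheta'(x_3)(V(y),0)$. These data are admissible and have size at most $\varepsilon$.

Let $\Phi_\tau$ be the flow of $V$. The displacement $(\Phi_{-\vartheta(x_3)}(y)-y,0)$ preserves volume, vanishes near $\Sigma\cup\p\Omega$, and has $B=\bar B$. With $p=0$ it is an equilibrium, so it equals $\eta_\infty$ by uniqueness. In particular $\nm{\nabla_*\eta_\infty}_0\gtrsim\lambda k^{1-s}$.

The energy in \eqref{energy} is $O(\lambda^2k^{-2s})$ at $t=0$ and tends to $0$ as $t\to\infty$. Therefore
\[
\nm{\nabla\eta(t)}_0\le t^{1/2}\nm{\nabla u}_{L^2_tL^2}\ls t^{1/2}\lambda k^{-s}.
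\]
Taking $k$ to be a large multiple of $t^{1/2}$ gives $\nm{\eta(t)-\eta_\infty}_1\gtrsim\varepsilon t^{-(s-1)/2}$. For any other $\sigma$, interpolate $\nm\cdot_1$ between $\nm\cdot_\sigma$ and either $\nm\cdot_0$ or $\nm\cdot_s$, and use \eqref{decay}.
\end{proof}

\section{Nonlinear instability for $|\bar B_3|=\mc$}\label{sec5}

Let $\p_B=\bar B\cdot\nabla$ and $\bar c=\bar B_*/\bar B_3$. In the coordinates $y=x_*-x_3\bar c$, $z=x_3$, we have $\p_B=\bar B_3\p_z$. Let $\phi(z)$ be linear on $[-m,0]$ and on $[0,\ell]$, with $\phi(0)=1$ and $\phi(-m)=\phi(\ell)=0$. Since $\kappa=\bar B_3^2(\frac1\ell+\frac1m)$, every $\zeta\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{Q0}
Q_0(\zeta):=\nm{\p_B\zeta}_0^2-\kappa|\zeta_3|_0^2=\bar B_3^2\nm{\p_z\big(\zeta-\zeta_3(y,0)\phi(z)e_3\big)}_0^2 .
\end{equation}
In this section the implicit constants do not depend on $\iota$.

\subsection{The initial data}
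Fix $\chi,\chi_0\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, $\chi_0\ne0$, and $\chi=1$ on the support of $\chi_0$. We take
\[
J=1,\qquad b=(1-\iota\chi(y))\bar B .
\]
Then $\dv b=0$ and $Db=0$, so $\int_\Omega(b-\bar B)\cdot D\psi=0$ for $\psi\in H^1_0(\Omega)$. By \eqref{energy}, the quantity
\[
\sH=\frac\kappa2\int_\Sigma\eta_3^2N_3-\frac12\int_\Omega\big(\rho|u|^2+|D\eta|^2\big)\qquad\text{satisfies}\qquad\sH'=\cV(u,u).
\]

For $k$ large, mollifying $(\phi-C/k)_+$ at scale $1/k$ gives $\phi_k\in C_c^\infty(-m,\ell)$ with
\[
\nm{\phi_k'-\phi'}_{L^2}^2+|\phi_k(0)-1|\ls k^{-1},\qquad\nm{\phi_k''}_{L^2}^2\ls k .
\]
Let $e$ be a horizontal unit vector with $e\cdot\bar c=0$. Put
\[
\varphi=k^{-1}\phi_k(z)\chi_0(y)\sin(ke\cdot y),\qquad W=(e\cdot\nabla\varphi)e_3-(\p_3\varphi)e .
\]
Then $\dv W=0$, $\nm{\p_BW}_0\simeq1$ and $\nm{\nabla W}_0\ls k$. Because $e\cdot\bar c=0$, the derivative $\p_3$ does not act on the sine, and so $\nm{\p_BW_*}_0^2\ls k^{-1}$. By \eqref{Q0}, $Q_0(W)\ls k^{-1}$. Choosing $k$ to be a large multiple of $1/\iota$, we get
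\[
\kappa|W_3|_0^2-\nm{DW}_0^2\ge\iota\nm{\p_BW}_0^2-Q_0(W)\gtrsim\iota .
\]

Let $\lambda=\exp(-|\log\iota|^2)$. Let $x+\eta_0$ be the flow of $W$ at time $\lambda$, and put $u_0=0$ and $B_0=b+D\eta_0$. All derivatives of $W$ are bounded by powers of $1/\iota$, and $\lambda$ is smaller than every power of $\iota$. Hence the data are admissible and have the size and support stated in Theorem \ref{inst}. Moreover,
\begin{equation}\label{data}
\sH(0)\gtrsim\iota\lambda^2,\qquad\nm{\nabla\eta_0}_0^2\ls\iota^{-2}\lambda^2\ls\iota^{-3}\sH(0).
\end{equation}

Fix a small $\delta>0$ and let $\iota\le\delta$. We argue by contradiction and assume that $\mathcal N_s<\delta$ as long as the solution exists in $[0,T]$, where $T=\iota^{-3}|\log\iota|^3$. By Lemma \ref{transport} and Proposition \ref{local}, the solution then exists on $[0,T]$, and
\begin{equation}\label{ass}
\nm{\p_B\eta}_{\cH^s}+\nm{\nabla\eta}_{\cL^r}+\nm{\nabla\eta}_{\cH^r}\ls\delta,\qquad\nm{\nabla u(t)}_{\cH^r}\ls\delta\quad\text{for }t\ge1 .
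\end{equation}
The last bound is obtained by applying Proposition \ref{local} from the time $t-1$.

\subsection{States of negative energy}
Put
\[
A=\nm{\p_B\eta}_0,\qquad n=\nm{\nabla\eta}_{L^\infty}+\nm{\nabla_*\p_B\eta}_{2,\infty},\qquad h=\eta_3|_\Sigma .
\]
We first isolate the largest nonlinear part of the volume constraint. Let $m_2$ be the sum of the principal $2\times2$ minors of $\nabla\eta$, and let $m_3=\det\nabla\eta$. Since $J=1$,
\[
\dv\eta=-m_2-m_3,\qquad a:\nabla\eta=m_2+2m_3 .
\]
Compute the minors in the basis $(e_1,e_2,\bar B/\bar B_3)$. Every term contains a factor $\p_B\eta$, except $\det\nabla_*\eta'$, where $\eta'=\eta_*-\bar c\eta_3$. This determinant is the divergence of
\[
\Xi=\eta_1'\,(\p_2\eta_2',\,-\p_1\eta_2',\,0)\in H^1_0(\Omega).
\]
Using $\nm\eta_{\cL^0}\ls A$, \eqref{L4} and \eqref{ass}, we obtain
\begin{equation}\label{Xi}
\nm{\dv(\eta+\Xi)}_0+\nm{a:\nabla\eta-\dv\Xi}_0+\nm{\p_B\Xi}_0\ls nA,\qquad\nm{\nabla\Xi}_0\ls A .
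\end{equation}

\begin{lem}\label{short}
There is $\theta>0$, depending only on $s$, such that on $[0,T]$
\[
\nm u_0\ls A\ls\iota\nm{\nabla\eta}_0,\qquad n\ls\iota^{1+\theta}.
\]
\end{lem}
\begin{proof}
We have $\sH>0$, $\nm{D\eta}_0^2\ge(1-2\iota)A^2$ and $|N_3-1|\ls n$. Hence
\[
\nm u_0^2+Q_0(\eta)\ls(\iota+n)A^2 .
\]
In particular $\nm u_0\ls A\simeq|h|_0$. Let $\zeta=\eta+\Xi-h(y)\phi(z)e_3$. By \eqref{Q0} and \eqref{Xi}, $\nm{\p_z\zeta}_0^2\ls(\iota+n)A^2$. In the coordinates $(y,z)$,
\[
h\phi'-\phi\,\bar c\cdot\nabla h=\dv(\eta+\Xi)-\p_z\zeta_3-\dv_y(\zeta_*-\bar c\zeta_3).
\]
Take the Fourier transform in $y$, multiply by $\operatorname{sgn}z$, and integrate over $|z|<d$, where $d=\min(\ell,m)/\langle\xi\rangle$. The left side becomes $\hat h$ times a number with real part $-d(\frac1\ell+\frac1m)$. On the right side, the last term involves only differences $\hat\zeta(z)-\hat\zeta(-z)$. Therefore
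\[
d|\hat h|\ls d^{1/2}\big\Vert\widehat{\dv(\eta+\Xi)}\big\Vert_{L^2_z}+\big(d^{1/2}+|\xi|d^{3/2}\big)\big\Vert\p_z\hat\zeta\big\Vert_{L^2_z},
\]
and so
\begin{equation}\label{neg}
|h|_{-1/2}^2\ls(\iota+n)A^2 .
\end{equation}
Interpolating $|h|_0$ between $|h|_{-1/2}$ and $|h|_s\le\delta$ gives $A\ls\delta(\iota+n)^s$.

Since $s>3$, we can fix $\sigma\in(2,s-1)$. By Lemma \ref{transport} and \eqref{agmon},
\[
n\ls\nm{\p_B\eta}_\sigma+\nm{\p_B\eta}_{L^\infty}\ls\delta(A/\delta)^\vartheta,\qquad\vartheta=\min\big(\tfrac12,1-\tfrac\sigma s\big).
\]
Thus $n\ls\delta(\iota+n)^{1+\theta}$ with $\theta=s\vartheta-1>0$. Since $n\ls\delta$ is small, this gives $n\ls\iota^{1+\theta}$.

Finally, $|h|_{1/2}^2\ls A\nm{\nabla\eta}_0$. With \eqref{neg}, this yields $A^4\ls|h|_{-1/2}^2|h|_{1/2}^2\ls\iota A^3\nm{\nabla\eta}_0$.
\end{proof}

\subsection{A virial identity}
Let $\sI=\frac12\cV(\eta,\eta)\simeq\nm{\nabla\eta}_0^2$.

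\begin{lem}\label{virial}
There is a function $\sP$ on $[1,T]$ with $|\sP|\ls\iota^2\sI$ such that
\[
|\sI'-\cV(u,\eta)|+|\sP'+\cV(u,\eta)-2\sH|\ls\iota^{3+\theta}\sI+\iota\sqrt{\sI\sH'} .
\]
\end{lem}
\begin{proof}
We correct $\eta$ to a test function that eliminates the pressure. Let $\bar a=\int_0^1\cof(I+\tau\nabla\eta)d\tau$, so that $\bar a:\nabla\eta=0$. Then
\[
a:\nabla(\eta-\Xi)=\dv\Upsilon,\qquad\text{where}\quad\Upsilon=(a-\bar a)^T\eta-a^T\Xi .
\]
By \eqref{Xi}, $\nm\Upsilon_0+\nm{\dv\Upsilon}_0\ls nA$. By \eqref{bog}, the equation $\Theta=\mathcal P(\Upsilon+(I-a)^T\Theta)$ is solved by a Neumann series. Its solution $\Theta\in H^1_0$ satisfies $a:\nabla\Theta=\dv\Upsilon$ and $\nm{\nabla\Theta}_0\ls nA$.

We also need time derivatives. The terms of $\nabla\Xi_t$ have the forms $\nabla u\nabla\eta$, $u\nabla\nabla_*\eta$ and $\eta\nabla\nabla_*u$. By \eqref{ass}, $\nm{\nabla\Xi_t}_0\ls\nm{\nabla u}_0+A$. The same bound then holds for $\Upsilon_t$ and $\dv\Upsilon_t$ in $L^2$. Differentiating the equation for $\Theta$, we get it for $\nabla\Theta_t$ as well.

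Set $\psi=\eta-\Xi-\Theta$ and $\sP=\int_\Omega\rho u\cdot\psi$. Then $a:\nabla\psi=0$ and
\[
\nm{\p_B(\psi-\eta)}_0\ls nA,\qquad\nm{\nabla(\psi-\eta)}_0\ls A,\qquad\nm{\psi_t}_0\ls\nm{\nabla u}_0+A .
\]
By \eqref{weak} and \eqref{ibp},
\[
\sP'=\int_\Omega\rho u\cdot\psi_t-\cV(u,\psi)-\int_\Omega D\eta\cdot D\psi+\kappa\int_\Sigma\eta_3N\cdot\psi .
\]
Since $|N_*|\ls n$, the last two terms add up to $2\sH+\int_\Omega\rho|u|^2+O(nA^2)$. Using $\nm u_0\ls\min(A,\nm{\nabla u}_0)$, we find
\[
\sP'=2\sH-\cV(u,\eta)+O\big(nA^2+A\nm{\nabla u}_0\big).
\]
By \eqref{L4}, $|\sI'-\cV(u,\eta)|=\frac12|\cV_t(\eta,\eta)|\ls A\nm{\nabla u}_0$. Also $|\sP|\ls A^2$. We conclude with Lemma \ref{short} and $\sH'\simeq\nm{\nabla u}_0^2$.
\end{proof}

\subsection{Escape from the rest state}

\begin{proof}[Proof of Theorem \ref{inst}]
The Cauchy--Schwarz inequality gives $\cV(u,\eta)\le\sqrt{2\sI\sH'}$. By Lemma \ref{virial} and the arithmetic-geometric mean inequality,
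\[
(\sI-\sP)'\le2(1+C\iota)\sqrt{2\sI\sH'}-2\sH+C\iota^{3+\theta}\sI\le(1+C\iota)^2\,\frac{\sI\sH'}{\sH}+C\iota^{3+\theta}\sI .
\]
Since $|\sP|\ls\iota^2\sI$, it follows that
\[
\Big(\log\frac{\sI-\sP}{\sH}\Big)'\ls\iota\,(\log\sH)'+\iota^{3+\theta}.
\]
By \eqref{data} and \eqref{ass}, $\iota\lambda^2\ls\sH\ls1$. The integral of the right side over $[1,T]$ is therefore $\ls\iota|\log\iota|^2+\iota^\theta|\log\iota|^3$, which is bounded.

At $t=1$, \eqref{data} and the monotonicity of $\sH$ give
\[
\sI(1)\ls\nm{\nabla\eta_0}_0^2+\int_0^1\nm{\nabla u}_0^2\ls\iota^{-3}\sH(1).
\]
We conclude that $\sI\ls\iota^{-3}\sH$ on all of $[1,T]$. Using Lemma \ref{virial} again, for small $\iota$,
\[
(\sI+\sP)'\ge2\sH-C\iota^\theta\sH-C\iota^{-1/2}\sqrt{\sH\sH'}\ge\sH-C_1\iota^{-1}\sH' .
\]
The function $\mathsf M=\sI+\sP+C_1\iota^{-1}\sH$ satisfies $\sH\ls\mathsf M\ls\iota^{-3}\sH$. Hence $\mathsf M'\ge\sH\ge c\iota^3\mathsf M$ for some $c>0$, and
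\[
\iota^{-3}\gtrsim\mathsf M(T)\gtrsim\iota\exp\big(c|\log\iota|^3-2|\log\iota|^2\big).
\]
This is false for small $\iota$. Therefore $\mathcal N_s$, which is continuous in time, reaches $\delta$ in $[0,T]$. The theorem holds with $\theta_0=\delta$.
\end{proof}

\appendix
\section{Analytic tools}\label{app}

\subsection{Analytic inequalities}
We use the following standard estimates on $\R^2$:
\begin{align*}
\nm{fh}_{H^\sigma}&\ls\nm f_{H^\varrho}\nm h_{H^\sigma}&&(\varrho>1,\ |\sigma|\le\varrho),\\
\nm{fh}_{H^\sigma}&\ls\nm f_{L^\infty}\nm h_{H^\sigma}+\nm h_{L^\infty}\nm f_{H^\sigma}&&(\sigma\ge0),\\
\nm{[\Lambda^\sigma,f]h}_{L^2}&\ls\nm f_{H^\varrho}\nm h_{H^{\sigma-1}}&&(\varrho>2,\ 0\le\sigma\le\varrho).
\end{align*}
The last one is a form of the Kato--Ponce estimate \cite{KP}. For $L=\Lambda^r\p_i$ we have
\[
\{f,h\}=[\Lambda^r,f]\p_ih+[\Lambda^r,h]\p_if,\qquad[L,f]h=\Lambda^r(h\p_if)+[\Lambda^r,f]\p_ih .
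\]
Since $r>2$, it follows that
\begin{equation}\label{comm}
\begin{gathered}
\nm{\{f,h\}}_{L^2}+\nm{[\Lambda^r,f]\p_ih}_{L^2}\ls\nm f_{H^r}\nm h_{H^r},\\
\nm{[L,f]h}_{L^2}\ls\nm f_{H^s}\nm h_{H^r}.
\end{gathered}
\end{equation}
Constants may be subtracted from $f$ and $h$ in $\{f,h\}$, and from $f$ in the commutators.

Integrating $\p_3\nm{f(\cdot,x_3)}_{H^\sigma}^2$ in each layer gives
\begin{equation}\label{agmon}
\nm f_{\cL^{\sigma-1/2}}\ls\nm f_{\cH^\sigma},\qquad\nm f_{L^\infty}^2\ls\nm f_{\cL^{r/2}}^2\ls\nm f_0\nm f_{\cH^s}.
\end{equation}
Consequently $\cL^{r-1}$, $\cL^r$, $\cH^r$ and $\cH^s$ are algebras contained in $L^\infty$, and
\[
\nm{fh}_{\cH^s}\ls\nm f_{\cH^s}\nm h_{\cH^r}+\nm f_{\cH^r}\nm h_{\cH^s}.
\]
If $\gamma$ is smooth, $\gamma(0)=0$ and $\nm\Gamma_{\cH^r}$ is small, then $\nm{\gamma(\Gamma)}\ls\nm\Gamma$ in each of these four spaces.

\subsection{Estimates along field lines}

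\begin{lem}\label{transport}
Let $\bar B_3\ne0$ and let $\nm{b-\bar B}_{\cH^s}$ be small. For $\zeta\in H^1_0(\Omega)$,
\begin{align}
\nm\zeta_{\cL^\sigma}+\nm{\nabla\zeta}_{\sigma-1}&\ls\nm{D\zeta}_\sigma&&(0\le\sigma\le r),\label{tr1}\\
\nm\zeta_{\cL^\sigma}+\nm{\nabla\zeta}_{\cL^{\sigma-1}}+\nm{\nabla\zeta}_{\cH^{\sigma-1}}&\ls\nm{D\zeta}_{\cH^\sigma}&&(\sigma=r,s),\label{tr2}\\
\nm{\nabla\zeta}_{\cH^\sigma}&\ls\nm{D\zeta}_{\cH^\sigma}+\nm{\nabla\zeta}_\sigma&&(\sigma=r,s),\label{tr3}\\
\nm{\,|\nabla\zeta|^2}_0&\ls\nm{D\zeta}_0\nm{\nabla\zeta}_{\cL^r}.\label{L4}
\end{align}
\end{lem}
\begin{proof}
Let $\beta=b_*/b_3$, which differs from a constant by a small element of $\cH^s$. Then
\begin{equation}\label{ode}
\p_3\zeta+\beta\cdot\nabla_*\zeta=D\zeta/b_3,\qquad\zeta|_{x_3=-m}=0 .
\end{equation}
This is a transport equation with $x_3$ as the time variable, and $\nabla_*\beta\in L^1_{x_3}H^{s-1}$. The commutator estimate and Gronwall's inequality give $\nm\zeta_{\cL^\sigma}\ls\nm{D\zeta/b_3}_\sigma$ for $0\le\sigma\le s$. The right side is $\ls\nm{D\zeta}_\sigma$ if $\sigma\le r$, and $\ls\nm{D\zeta}_{\cH^s}$ if $\sigma=s$.

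The bounds on $\p_3\zeta$ follow from \eqref{ode} and the product estimates. Those on $\p_3^2\zeta$ follow from its derivative in $x_3$, since $\p_3\beta\in H^r_*$ and $\nabla_*\zeta\in\cL^{\sigma-1}$. Finally, \eqref{L4} follows from \eqref{tr1} with $\sigma=0$ and the inequality $\nm f_{L^4}^2\ls\nm f_{H^{-1}}\nm f_{H^2}$ on $\R^2$.
\end{proof}

\end{document}
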